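\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\numberwithin{equation}{section}

\title{A short proof of Poisson spacings for lattice points on circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kurlberg and Lester that, for
almost all admissible radii, the consecutive gaps between lattice points
on a circle are asymptotically independent and exponentially distributed.
\end{abstract}
\maketitle

\section{Introduction}

Place $N$ independent uniform points on a circle and measure the gaps
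between neighbors in units of the mean gap. For large $N$, any fixed
number of consecutive gaps behave like independent exponential random
variables. A deterministic family of point sets with the same limiting
behavior is said to have Poisson spacing statistics.

This article concerns the points of $\Z^2=\Z[i]$ on the circle of radius
$\sqrt n$. Let $\mathcal S$ be the set of positive integers that are sums
of two squares, and let $\mathcal S(x)=\mathcal S\cap[1,x]$. A subsequence
of $\mathcal S$ has \emph{density one} if it contains all but
$o(\#\mathcal S(x))$ elements of $\mathcal S(x)$ as $x\to\infty$. For
$n\in\mathcal S$ put
\[
N=r(n)=\tfrac14\#\{z\in\Z[i]:|z|^2=n\},
\]
and let $0\le\theta_1<\dots<\theta_N<\pi/2$ be the arguments of these $z$
modulo $\pi/2$. K\'atai and K\"ornyei \cite{KK} and Erd\H{o}s and Hall
\cite{EH99} proved that the $\theta_j$ equidistribute along a density one
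subsequence. Kurlberg and Lester \cite{KL} went down to the scale of the
mean gap. To state their results, define the normalized
gaps\footnote{The factor $\pi/2$ makes the mean gap equal to one. In
\cite{KL} it appears in the correlation functions, but is left out of the
displayed definitions of the spacing measures.}
and, for $N>\ell$, the spacing measures
\[
g_j=\frac{N}{\pi/2}(\theta_{j+1}-\theta_j),\qquad
\mu_{\ell,n}=\frac1{N-\ell}\sum_{j=1}^{N-\ell}
\delta(g_j,\dots,g_{j+\ell-1}),
\]
where $\delta(\cdot)$ is a unit point mass.

\begin{thm}[Kurlberg--Lester]\label{thm:one}
As $n\to\infty$ along a suitable density one subsequence of $\mathcal S$,
every interval $I\subset\R_{\ge0}$ satisfies
\[
\mu_{1,n}(I)\longrightarrow\int_I e^{-s}\,ds.
\]
\end{thm}

Some $n$ must be excluded, since for instance $r(n)\le2$ when $n$ is
prime. Theorem~\ref{thm:one} is the case $\ell=1$ of the following
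result, which is the one we prove.

\begin{thm}[Kurlberg--Lester]\label{thm:joint}
There is a density one subsequence of $\mathcal S$ along which
$r(n)\to\infty$ and, for every $\ell\ge1$ and all intervals
$I_1,\dots,I_\ell\subset\R_{\ge0}$,
\[
\mu_{\ell,n}(I_1\times\dots\times I_\ell)\longrightarrow
\int_{I_1\times\dots\times I_\ell}e^{-(s_1+\dots+s_\ell)}\,
ds_1\cdots ds_\ell .
\]
\end{thm}

\subsection{Discussion of the proof}
The proof in \cite{KL}, which is the only earlier one we know of, finds
the mean and the variance over $n$ of the correlation functions of every
order. It expands them in Fourier series, applies the
Landau--Selberg--Delange method, approximates the resulting Euler products
using Vinogradov--Korobov bounds for Hecke $L$-functions, and sums over a
decomposition of the frequency space. The outcome is matched with a random
model, in which the angles of the prime factors of $n$ are independent and
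uniform. The correlations of the model are then computed separately.

We keep the random model of \cite{KL} but study a different statistic: the
\emph{void probability} that a randomly placed window, of size comparable
to the mean gap, contains no angle. This has three advantages. First, the
void probability is bounded and Lipschitz in the angles of the primes. So
we may discard atypical $n$, and then couple the large prime factors of
$n$ directly with the model. This replaces all of the analysis just
described. Second, the small prime factors only change the shape of the
window, and the computation in the model works for a window of any shape.
Third, the second moment in the model with $M$ primes is exactly the first
moment with $M+1$ primes, so the variance needs no separate computation.
Besides Mertens' estimates, we quote three classical facts from analytic
number theory, stated as \eqref{eq:landau}, \eqref{eq:HR} and
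\eqref{eq:kubilius}. No result of \cite{KL} is used. The asymptotics for
correlation functions obtained there along the way are not reproved.

Several of the ideas come from elsewhere. The Poisson law for random
subset sums is due, in finite abelian groups, to Erd\H{o}s and Hall
\cite{EH78}; see \cite{BCMN} for a related result on number partitioning.
Our first moment computation in Section~\ref{sec:model}, including
Lemma~\ref{lem:rank}, is a version on the circle of the argument used by
Ma and Tang \cite{MT} in $\Z/p\Z$. The step from $M$ to $M+1$ is the
recursion that defines the Gowers norms \cite{Gowers}. Grouping prime
factors into blocks and coupling them with independent variables are
familiar devices (e.g.\ \cite{Ford,Arratia}). That void probabilities
characterize the Poisson process was shown by R\'enyi \cite{Renyi}, and
the passage from random windows to gaps is also well known (cf.\
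\cite{EM,AR}). We prove the case we need in Lemma~\ref{lem:gaps}.

\section{The set-up}

Let $\T=\R/\Z$. We write $|E|$ for the Lebesgue measure of a set $E$, and
$\|t\|$ for the distance from $t\in\T$ to $0$. The letters $p,q$ denote
primes. Put $\phi(z)=\frac2\pi\arg z\in\T$ and
\[
X_n=\{\phi(z):z\in\Z[i],\ |z|^2=n\},
\]
a set of $N=r(n)$ points. For $p\equiv1\Mod4$ write $p=a^2+b^2$ with
$0<b<a$, and let $\xi_p=\frac4\pi\arg(a+ib)\in(0,1)$, so that
$X_p=\{\pm\xi_p/2\}$. Suppose that $n=mp_1\cdots p_M$, where
$m\in\mathcal S$ and the $p_i\equiv1\Mod4$ are distinct and do not divide
$m$. By unique factorization in $\Z[i]$ we have $N=2^Mr(m)$, and $X_n$ is
a translate of
\begin{equation}\label{eq:cube}
\bigcup_{\omega\in\{0,1\}^M}(X_m+\omega\cdot\xi),
\qquad \xi=(\xi_{p_1},\dots,\xi_{p_M}).
\end{equation}

Let $x$ be large, and set
\[
L=\log x,\qquad y=\exp\big((\log L)^3\big),\qquad \rho=1+1/L,
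\qquad \eta=L^{-1/6}.
\]
A \emph{block} is the set of primes $p\equiv1\Mod4$ in one of the
intervals $(y\rho^k,y\rho^{k+1}]$, $k=0,1,2,\dots$. A \emph{box} is a set
\[
\mathcal B=\{mp_1\cdots p_M: p_1\in P_1,\dots,p_M\in P_M\},
\]
where $P_1,\dots,P_M$ are distinct blocks and $m\in\mathcal S$ has no
prime factor exceeding $y$. Different boxes are disjoint, and $N=2^Mr(m)$
is constant on each box. We call a box \emph{good} if it meets $[1,x]$ and
\begin{equation}\label{eq:good}
L^{1/5}\le 2^M\le N\le L,\qquad
\|\alpha-\alpha'\|>\eta\ \text{ for all distinct }\alpha,\alpha'\in X_m.
\end{equation}
A good box is contained in $\mathcal S(ex)$, because
$\rho^M\le\rho^L\le e$.

\begin{prop}\label{prop:good}
All but $o(\#\mathcal S(x))$ elements of $\mathcal S(x)$ lie in good
boxes.
\end{prop}

The proof uses Landau's theorem \cite{Landau} in the weak form
\begin{equation}\label{eq:landau}
\#\mathcal S(x)\asymp x/\sqrt{\log x}\qquad(x\ge2).
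\end{equation}
It also uses the bound of Halberstam and Richert \cite{HR} (see
\cite[Ch.~III.3]{Tenenbaum}): if $f$ is multiplicative and
$0\le f(p^a)\le\kappa^a$ at all prime powers, where $\kappa<2$, then
\begin{equation}\label{eq:HR}
\sum_{n\le x}f(n)\ll_\kappa
\frac x{\log x}\exp\bigg(\sum_{p\le x}\frac{f(p)}p\bigg).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Given $n$, let $m$ be its largest divisor with no prime factor exceeding
$y$, and let $M$ be the number of primes $p>y$ dividing $n$. In each of
three steps we discard $o(xL^{-1/2})$ elements of $\mathcal S(x)$, which
is acceptable by \eqref{eq:landau}.

\emph{Placing $n$ in a box.} The number of $n\le x$ divisible by some
product $pq$ with $y<p\le q\le\rho p$ is at most
\[
\sum_{y<p\le x}\Big(\frac pL+1\Big)\frac x{p^2}
\ll\frac{x\log L}L+\frac xy.
\]
Since $\sum_{n\le x}r(n)\ll x$, the number of $n\le x$ with $r(n)>L$ is
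$O(x/L)$. Discard both sets. For the remaining $n\in\mathcal S(x)$ the
quotient $n/m$ is square free, so its prime factors are $\equiv1\Mod4$,
and they lie in distinct blocks. Thus $n$ lies in a box, and
$2^M\le N\le L$.

\emph{The sizes of $M$ and $m$.} Let $f(n)=m^{1/(2\log y)}2^{-M}$ for
$n\in\mathcal S$, and $f(n)=0$ otherwise. Then $f$ is multiplicative,
$f(p^a)\le e^{a/2}$, and Mertens' estimates give
\[
\sum_{p\le x}\frac{f(p)}p\le\sum_{p\le y}\frac2p
+\sum_{\substack{p\le x\\ p\equiv1\Mod4}}\frac1{2p}
=2\log\log y+\tfrac14\log L+O(1).
\]
By \eqref{eq:HR}, $\sum_{n\le x}f(n)\ll xL^{-3/4}(\log L)^6$. So only
$O(xL^{-11/20}(\log L)^6)$ integers $n\le x$ have $f(n)>L^{-1/5}$, and we
discard them. The remaining $n$ satisfy
$L^{1/5}m^{1/(2\log y)}\le2^M\le L$, whence
\[
2^M\ge L^{1/5}\qquad\text{and}\qquad
m\le Y:=\exp\big(2(\log L)^4\big).
\]

\emph{Separating the points of $X_m$.} Suppose that $|z|^2=|z'|^2=m$ and
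$0<\|\phi(z)-\phi(z')\|\le\eta$. Write $z=wv$ and $z'=wv'$ with $v,v'$
coprime in $\Z[i]$. As $v\bar v=v'\bar v'$, the number $v'$ is a unit
times $\bar v$, and so $\phi(z)-\phi(z')=2\phi(v)$. Hence the distance
from $v$ to one of the two axes or the two diagonals is positive and at
most $\eta|v|$. For $R\ge1$, the Gaussian integers with this property and
with $|v|\le R$ lie on $O(\eta R)$ lattice lines parallel to those four
lines, so there are $O(\eta R^2)$ of them. Moreover
$|v|^2\le Y\le\sqrt x$ and $n/|v|^2=|w|^2(n/m)\in\mathcal S$. By
\eqref{eq:landau} and a dyadic decomposition in $|v|$, the number of such
$n$ is at most
\[
\sum_v\#\mathcal S\big(x/|v|^2\big)\ll\frac x{\sqrt L}\sum_v\frac1{|v|^2}
\ll\frac x{\sqrt L}\,\eta\log Y=o\Big(\frac x{\sqrt L}\Big).
\]
Once these are discarded, \eqref{eq:good} holds for every remaining $n$.
\end{proof}

\section{A random model}

A \emph{window} is a nonempty finite union $U\subset\R$ of intervals
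$(a,b]$ with rational $a<b$. For $n\in\mathcal S$ its void probability is
\[
V_n(U)=\big|\{t\in\T:(t+U/N)\cap X_n=\emptyset\}\big|=1-|X_n-U/N|.
\]
Here $U/N$ is reduced modulo $1$, and $A-B=\{a-b:a\in A,\ b\in B\}$. Our
aim is to show that $V_n(U)$ is usually close to the Poisson value
$e^{-|U|}$.

For a measurable set $E\subset\T$ and $\xi\in\T^M$, define
\begin{equation}\label{eq:W}
W(E;\xi)=1-\bigg|\bigcup_{\omega\in\{0,1\}^M}(E+\omega\cdot\xi)\bigg|.
\end{equation}
Fix a window $U$, and let $\mathcal B$ be a good box. By \eqref{eq:cube},
every $n=mp_1\cdots p_M\in\mathcal B$ satisfies
\begin{equation}\label{eq:VW}
V_n(U)=W(E_{\mathcal B};\xi_{p_1},\dots,\xi_{p_M}),
\qquad\text{where }E_{\mathcal B}=X_m-U/N.
\end{equation}
The set $U/N$ has diameter $O_U(L^{-1/5})$, which is less than $\eta$ for
large $x$. By \eqref{eq:good}, the $r(m)$ translates of $-U/N$ that make
up $E_{\mathcal B}$ are then disjoint, so
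\begin{equation}\label{eq:measure}
|E_{\mathcal B}|=r(m)|U|/N=2^{-M}|U|.
\end{equation}

In the random model, $(\xi_{p_1},\dots,\xi_{p_M})$ is replaced by a
uniformly distributed vector
$\vartheta=(\vartheta_1,\dots,\vartheta_M)\in\T^M$. The next two
propositions say that the model is accurate and that it is Poissonian.

\begin{prop}\label{prop:match}
Fix a window $U$, let $x$ be large, and let $\mathcal B$ be a good box.
There is a function $n=n(\vartheta)$, uniformly distributed on
$\mathcal B$, such that
\[
V_n(U)=W(E_{\mathcal B};\vartheta)+O_U(1/L).
\]
\end{prop}

\begin{prop}\label{prop:model}
Fix $\lambda>0$. As $M\to\infty$, uniformly over measurable $E\subset\T$
with $|E|=2^{-M}\lambda$,
\[
\E\Big(\big(W(E;\vartheta)-e^{-\lambda}\big)^2\Big)\longrightarrow0.
\]
\end{prop}

\section{Proof of Proposition \ref{prop:match}: Coupling the primes with
the model}

We use Kubilius' prime number theorem for sectors \cite{Kubilius} (also
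stated in \cite[Theorem~4]{FKW}). For $T\ge2$ and
$0\le\alpha\le\beta\le2\pi$, the number of Gaussian primes $\varpi$ with
$|\varpi|^2\le T$ and $\alpha\le\arg\varpi\le\beta$ is
\begin{equation}\label{eq:kubilius}
\frac2\pi(\beta-\alpha)\Li(T)+O\big(Te^{-c\sqrt{\log T}}\big),
\end{equation}
where $c>0$ and the implied constant are absolute.

\begin{proof}[Proof of Proposition \ref{prop:match}]
Let $P$ be one of the blocks of $\mathcal B$, with defining interval
$(T,\rho T]$. Then $y\le T\le x$, and so
$e^{-c\sqrt{\log T}}\ll L^{-5}$. Apply \eqref{eq:kubilius} at $T$ and at
$\rho T$ to the sector $[0,\pi a/4]$. The $O(\sqrt T)$ primes on the real
axis are negligible, so uniformly for $0\le a\le1$,
\[
\#\{p\in P:\xi_p\le a\}=aQ+O(TL^{-5}),\qquad
Q=\tfrac12\big(\Li(\rho T)-\Li(T)\big)\gg TL^{-2}.
\]
Thus $\#P\gg TL^{-2}\gg L^3$, and the proportion of $p\in P$ with
$\xi_p\le a$ is $a+O(L^{-3})$. The numbers $\xi_p$ are distinct. If we
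list $P$ in increasing order of $\xi_p$, its $k$th member therefore has
$\xi_p=k/\#P+O(L^{-3})$.

Now regard $\vartheta_i$ as an element of $(0,1]$, and let $p_i$ be the
$\lceil\vartheta_i\,\#P_i\rceil$th member of $P_i$. The $p_i$ are
independent and uniform in their blocks, so $n=mp_1\cdots p_M$ is uniform
on $\mathcal B$. Moreover $\xi_{p_i}=\vartheta_i+O(L^{-3})$ for every $i$.
For $E=E_{\mathcal B}$, the union in \eqref{eq:W} consists of $O_U(N)$
arcs. Replacing $(\xi_{p_i})$ by $(\vartheta_i)$ moves each arc by
$O(ML^{-3})$, and so changes the measure of the union by
$O_U(NML^{-3})$. Since $M\le N\le L$, the result follows from
\eqref{eq:VW}.
\end{proof}

\section{Poisson void probabilities for the random model}
\label{sec:model}

Define the \emph{rank} of a $k$-tuple $\omega_1,\dots,\omega_k$ of
vectors in $\{0,1\}^M$ to be the rank of the $k\times(M+1)$ matrix with
rows $(1,\omega_i)$.

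\begin{lem}\label{lem:rank}
For $1\le d<k$, there are $O_k\big((2^d-1)^M\big)$ tuples of $k$ distinct
vectors in $\{0,1\}^M$ that have rank $d$.
\end{lem}

\begin{proof}
Let $H\subset\R^k$ be the column space of the matrix of such a tuple. It
is spanned by a subset of $\{0,1\}^k$, so there are $O_k(1)$
possibilities for $H$. Each of the last $M$ columns lies in
$H\cap\{0,1\}^k$, so it suffices to show that this set has at most
$2^d-1$ elements.

After reordering the rows, projection onto the first $d$ coordinates is
an isomorphism $H\to\R^d$. In particular, a relation
$v_k=a_1v_1+\dots+a_dv_d$ holds for all $v\in H$. The projection maps
$H\cap\{0,1\}^k$ injectively into $\{0,1\}^d$. Suppose that this map is
onto. Lifting the unit vectors shows that each $a_i$ is $0$ or $1$, while
$(1,\dots,1)\in H$ gives $\sum a_i=1$. Hence $v_k=v_i$ on $H$ for some
$i\le d$, so $\omega_k=\omega_i$. This is a contradiction.
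\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
\emph{The expectation.} Let $t\in\T$ be uniform and independent of
$\vartheta$, and put
\[
Z=\#\{\omega\in\{0,1\}^M:t-\omega\cdot\vartheta\in E\},
\qquad\text{so that}\qquad \E\big(W(E;\vartheta)\big)=\PP(Z=0).
\]
If the vectors $(1,\omega_1),\dots,(1,\omega_d)$ are linearly independent,
then $(t-\omega_i\cdot\vartheta)_{i\le d}$ is uniform on $\T^d$, because
all nontrivial Fourier coefficients of its distribution vanish. For a
$k$-tuple of rank $d$, the probability that all of the points
$t-\omega_i\cdot\vartheta$ lie in $E$ is therefore at most $|E|^d$, with
equality if $d=k$. By Lemma~\ref{lem:rank}, there are $(1+o(1))2^{kM}$
tuples of rank $k$. Summing over all tuples of distinct vectors, we get
for each fixed $k\ge1$
\[
\E\big(Z(Z-1)\cdots(Z-k+1)\big)
=(1+o(1))\lambda^k+O_k\bigg(\sum_{d=1}^{k-1}\lambda^d(1-2^{-d})^M\bigg)
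=\lambda^k+o(1).
\]
By the Bonferroni inequalities, $\PP(Z=0)$ lies between any two
consecutive partial sums of $\sum_{k\ge0}(-1)^k\E\binom Zk$. Letting first
$M$ and then the length of the partial sums tend to infinity gives
\begin{equation}\label{eq:mean}
\E\big(W(E;\vartheta)\big)=e^{-\lambda}+o(1),
\end{equation}
uniformly in $E$.

\emph{The second moment.} Let $F$ be the complement of
$\bigcup_\omega(E+\omega\cdot\vartheta)$, so that $W(E;\vartheta)=|F|$.
Appending a coordinate $s$ to $\vartheta$ replaces $F$ by $F\cap(F+s)$.
Hence
\[
\int_\T W\big(E;(\vartheta,s)\big)\,ds=\int_\T|F\cap(F+s)|\,ds
=W(E;\vartheta)^2.
\]
Since $|E|=2^{-(M+1)}\cdot2\lambda$, we may apply \eqref{eq:mean} with
$M+1$ and $2\lambda$ in place of $M$ and $\lambda$. This gives
$\E(W(E;\vartheta)^2)=e^{-2\lambda}+o(1)$, and the proposition follows on
expanding the square.
\end{proof}

\section{Concluding the proof}

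We first show that the void probabilities determine the spacings.

\begin{lem}\label{lem:gaps}
Let $n$ run through a subsequence of $\mathcal S$ along which
$V_n(U)\to e^{-|U|}$ for every window $U$. Then $N\to\infty$, and for each
$\ell\ge1$ the measure $\mu_{\ell,n}$ converges weakly to the law of
$(\tau_1,\dots,\tau_\ell)$, where the $\tau_k$ are independent exponential
variables of mean one.
\end{lem}

\begin{proof}
We have $N\to\infty$ because $V_n((0,s])=0$ whenever $N\le s$. Put
$u_j=N\theta_j/(\pi/2)$ for $1\le j\le N$. Extend this to all $j\in\Z$ by
$u_{j+N}=u_j+N$, and let $g_j=u_{j+1}-u_j$. Let $t$ be uniform on $[0,N)$,
so that $V_n(U)$ is the probability that $t+U$ contains no $u_j$.

Fix a rational $h\in(0,1)$; below, $n$ is large in terms of $h$. For
$i\ge0$, call the cell $C_i=t+((i-1)h,ih]$ \emph{occupied} if it contains
some $u_j$. Any $b$ given cells are all unoccupied with probability
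tending to $e^{-bh}$. By inclusion--exclusion, finitely many cells are in
the limit occupied independently, each with probability $1-e^{-h}$. Let
$\PP_0$ denote probability conditional on $C_0$ being occupied. On that
event, let $0=i_0<i_1<\cdots$ be the indices of the occupied cells, and
put
\[
G=h\cdot(i_1-i_0,\dots,i_\ell-i_{\ell-1}).
\]
For positive integers $a_1,\dots,a_\ell$ we get
\[
\PP_0\big(G=h\cdot(a_1,\dots,a_\ell)\big)\longrightarrow
\prod_{k=1}^\ell e^{-(a_k-1)h}(1-e^{-h}).
\]
That is, $G$ converges in law to $(h\lceil\tau_k/h\rceil)_{k\le\ell}$.

We now compare $G$ with the gaps. Define $J$ by $u_J\le t<u_{J+1}$. The
cell $C_0$ is occupied exactly when $t-u_J<h$, so
\begin{equation}\label{eq:palm}
\PP\big(C_0\text{ is occupied and }J\equiv j\Mod N\big)=\min(g_j,h)/N.
\end{equation}
Dividing by $1-e^{-h}+o(1)$ gives $\PP_0(J\equiv j)\le(1+O(h))/N$ for
every $j$. Hence, under $\PP_0$, the law of $J$ modulo $N$ is within
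$O(h)$ of uniform in total variation. Next, summing \eqref{eq:palm} over
$j$, with $2h$ in place of $h$, shows that
\[
\frac hN\,\#\{1\le j\le N:g_j<h\}
\le\frac1N\sum_{j=1}^N\big(2h-\min(g_j,2h)\big)
\longrightarrow2h-(1-e^{-2h})\le2h^2.
\]
So only a proportion $O(h)$ of the gaps are shorter than $h$. With
$\PP_0$-probability $1-O_\ell(h)$, all of $g_J,\dots,g_{J+\ell-1}$ are
therefore at least $h$. In that case $u_J,\dots,u_{J+\ell}$ lie in
distinct cells, which must be $C_{i_0},\dots,C_{i_\ell}$, and $G$ is
within $h$ of $(g_J,\dots,g_{J+\ell-1})$ in every coordinate.
Consequently, for any bounded Lipschitz function $\Phi$ on $\R^\ell$,
\[
\limsup_{n}\bigg|\frac1N\sum_{j=1}^N\Phi(g_j,\dots,g_{j+\ell-1})
-\E\big(\Phi(\tau_1,\dots,\tau_\ell)\big)\bigg|\ll_{\Phi,\ell}h.
\]
The average over $j$ equals $\int\Phi\,d\mu_{\ell,n}+O_{\Phi,\ell}(1/N)$,
and letting $h\to0$ proves the lemma.
\end{proof}

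\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:joint}]
Fix a window $U$. On good boxes we have $2^M\ge L^{1/5}$, so by
\eqref{eq:measure} we may apply Proposition~\ref{prop:model} with
$E=E_{\mathcal B}$ and $\lambda=|U|$. Together with
Proposition~\ref{prop:match}, this shows that the average of
$|V_n(U)-e^{-|U|}|$ over a good box is $o(1)$ as $x\to\infty$, uniformly
in the box. The good boxes are disjoint subsets of $\mathcal S(ex)$, and
$\#\mathcal S(ex)\ll\#\mathcal S(x)$ by \eqref{eq:landau}. Since
$0\le V_n(U)\le1$, Proposition~\ref{prop:good} now gives
\begin{equation}\label{eq:average}
\sum_{n\in\mathcal S(x)}\big|V_n(U)-e^{-|U|}\big|=o(\#\mathcal S(x)).
\end{equation}

Enumerate the windows as $U_1,U_2,\dots$, and put
$D(n)=\sum_{i\ge1}2^{-i}|V_n(U_i)-e^{-|U_i|}|$. By \eqref{eq:average},
the mean of $D$ over $\mathcal S(x)$ is at most $\varepsilon(x)^2$ for
some positive function $\varepsilon(x)$ decreasing to $0$. Markov's
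inequality shows that at most $\varepsilon(x)\#\mathcal S(x)$ elements
$n\in\mathcal S(x)$ have $D(n)>\varepsilon(n)$. So the $n\in\mathcal S$
with $D(n)\le\varepsilon(n)$ form a density one subsequence, and
Lemma~\ref{lem:gaps} applies to it. The limit law has density
$e^{-(s_1+\dots+s_\ell)}$ on $\R_{\ge0}^\ell$, so weak convergence gives
convergence on every product of intervals.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
J.~Arias de Reyna and B.~Rodgers.
\newblock On convergence of points to limiting processes, with an
application to zeta zeros.
\newblock arXiv:2311.13441, 2023.

\bibitem{Arratia}
R.~Arratia.
\newblock On the amount of dependence in the prime factorization of a
uniform random integer.
\newblock In {\em Contemporary combinatorics}, volume~10 of {\em Bolyai
Soc. Math. Stud.}, pages 29--91, 2002.

\bibitem{BCMN}
C.~Borgs, J.~Chayes, S.~Mertens, and C.~Nair.
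\newblock Proof of the local REM conjecture for number partitioning I:
Constant energy scales.
\newblock arXiv:cond-mat/0501760, 2005.

\bibitem{EM}
N.~D. Elkies and C.~T. McMullen.
\newblock Gaps in $\sqrt n \bmod 1$ and ergodic theory.
\newblock {\em Duke Math. J.}, 123:95--139, 2004.

\bibitem{EH78}
P.~Erd\H{o}s and R.~R. Hall.
\newblock Some new results in probabilistic group theory.
\newblock {\em Comment. Math. Helv.}, 53:448--457, 1978.

\bibitem{EH99}
P.~Erd\H{o}s and R.~R. Hall.
\newblock On the angular distribution of Gaussian integers with fixed
norm.
\newblock {\em Discrete Math.}, 200:87--94, 1999.

\bibitem{FKW}
L.~Fainsilber, P.~Kurlberg, and B.~Wennberg.
\newblock Lattice points on circles and discrete velocity models for the
Boltzmann equation.
\newblock arXiv:math/0405171, 2004.

\bibitem{Ford}
K.~Ford.
\newblock The distribution of integers with a divisor in a given interval.
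\newblock {\em Ann. of Math. (2)}, 168:367--433, 2008.

\bibitem{Gowers}
W.~T. Gowers.
\newblock A new proof of Szemer\'edi's theorem.
\newblock {\em Geom. Funct. Anal.}, 11:465--588, 2001.

\bibitem{HR}
H.~Halberstam and H.-E. Richert.
\newblock On a result of R. R. Hall.
\newblock {\em J. Number Theory}, 11:76--89, 1979.

\bibitem{KK}
I.~K\'atai and I.~K\"ornyei.
\newblock On the distribution of lattice points on circles.
\newblock {\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.},
19:87--91, 1976.

\bibitem{Kubilius}
J.~Kubilius.
\newblock The distribution of Gaussian primes in sectors and contours
(in Russian).
\newblock {\em Leningrad. Gos. Univ. U\v{c}. Zap. Ser. Mat. Nauk},
137(19):40--52, 1950.

\bibitem{KL}
P.~Kurlberg and S.~Lester.
\newblock Poisson spacing statistics for lattice points on circles.
\newblock arXiv:2112.08522, 2021.

\bibitem{Landau}
E.~Landau.
\newblock \"Uber die Einteilung der positiven ganzen Zahlen in vier
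Klassen nach der Mindestzahl der zu ihrer additiven Zusammensetzung
erforderlichen Quadrate.
\newblock {\em Arch. Math. Phys. (3)}, 13:305--312, 1908.

\bibitem{MT}
J.~Ma and Q.~Tang.
\newblock An Erd\H{o}s problem on random subset sums in finite abelian
groups.
\newblock arXiv:2602.05768, 2026.

\bibitem{Renyi}
A.~R\'enyi.
\newblock Remarks on the Poisson process.
\newblock {\em Studia Sci. Math. Hungar.}, 2:119--123, 1967.

\bibitem{Tenenbaum}
G.~Tenenbaum.
\newblock {\em Introduction to analytic and probabilistic number theory}.
\newblock Cambridge University Press, Cambridge, 1995.

\end{thebibliography}

\end{document}
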